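\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\moduli}[2]{\overline{M}_{#1,#2}}

\begin{document}

\title[Stable rationality of forms of moduli spaces]
{A short proof of stable rationality for forms of moduli spaces of marked curves of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.~Florence, N.~Hoffmann and Z.~Reichstein proved that, over a field of characteristic $\neq 2$, all twisted forms of $\moduli{g}{n}$ are stably rational for an explicit list of pairs $(g,n)$ with $1 \leqslant g \leqslant 5$. We give a short proof which treats all of these pairs together. To the function field of a form we adjoin the coefficients of a generic presentation of one graded ring. We then show that the resulting field needs no more generators than its transcendence degree. In genus $2$ the argument extends the range from $2 \leqslant n \leqslant 3$ to $2 \leqslant n \leqslant 11$.
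\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$. We write $M_{g,n}$ for the coarse moduli space over $F$ of smooth $n$-pointed curves of genus $g$, and $\moduli{g}{n}$ for its compactification by stable curves. An {\em $F$-form} of $\moduli{g}{n}$ is an $F$-scheme $M$ which is isomorphic to $\moduli{g}{n}$ over a separable closure of $F$. It is {\em stably rational} if $F(M)(t_1, \dots, t_r)$ is purely transcendental over $F$ for some number of indeterminates $t_1, \dots, t_r$.

The rationality of $M_{g,n}$ over $\mathbb C$, for small $n$, is due to P.~Belorousski~\cite{belorousski} in genus $1$ and to G.~Casnati and C.~Fontanari~\cite{cf} in genera $2$ to $5$. Their constructions single out some of the marked points. This is not possible on a general form, where the Galois group permutes the points, and in genus $0$ there are in fact forms which are not stably rational; see~\cite{fr}, and~\cite{htz} for further work. For positive genus, M.~Florence, N.~Hoffmann and Z.~Reichstein~\cite[Theorem 1.2]{fhr} proved the following theorem, with the range $2 \leqslant n \leqslant 3$ when $g = 2$. Our aim is to give it a simpler proof.

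\begin{thm} \label{thm.main}
Assume that the characteristic of $F$ is not $2$, and that $(g,n)$ occurs in the table
\[
\begin{array}{c|ccccc}
g & 1 & 2 & 3 & 4 & 5 \\ \hline
n & \ 3, 4 \ & \ 2, \dots, 11 \ & \ 1, \dots, 14 \ & \ 1, \dots, 9 \ & \ 1, \dots, 12
\end{array}
\]
Then each $F$-form of $\moduli{g}{n}$ is stably rational over $F$.
\end{thm}

We add three comments on the relation to earlier work.

\smallskip
(1) From~\cite{fhr} we keep the idea of adjoining projective coordinates and then regarding the equations of the curve as linear unknowns, constrained by the marked points. The second step also appears in~\cite{belorousski} and~\cite[Lemma 2.5.1]{cf}. For $g \neq 2$ we use the same classical models of the curve as~\cite{fhr}. We test whether the constraints are independent by restricting sections on the curve, as is done in work on Chow rings of $M_{g,n}$; see~\cite{cl}.

\smallskip
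(2) The proof in~\cite{fhr} maps a space of embedded marked curves to a configuration space, of which there are four kinds. It shows that this map is dominant, which for $g \geqslant 3$ means producing smooth curves through general points. In seven separate cases it identifies the map birationally with a projective bundle, a tower of these, or a Grassmannian bundle. Finally, it twists these bundles and handles the twisted bases by Weil restriction. Here one count of field generators replaces all of these steps. Only the generic curve is used, and the cases differ only in the numerical data of Table~\ref{table.degrees} and in one linear relation in genus $1$. The cases $g = 2$, $4 \leqslant n \leqslant 11$ appear to be new, and need no extra argument.

\smallskip
(3) As in~\cite{fhr}, the forms are identified by means of a theorem of B.~Fantechi and A.~Massarenti on automorphisms of $\moduli{g}{n}$. Beyond this we quote only standard facts about curves and their moduli.

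\smallskip
Section~\ref{sect.prel} collects these inputs. Section~\ref{sect.proof} reduces Theorem~\ref{thm.main} to two lemmas, which are proved in Sections~\ref{sect.count} and~\ref{sect.recover}.

\section{Preliminaries}
\label{sect.prel}

From now on $F$, $g$ and $n$ are as in Theorem~\ref{thm.main}, $M$ is an $F$-form of $\moduli{g}{n}$, and $K = F(M)$. The space $\moduli{g}{n}$ is geometrically integral of dimension $3g-3+n$ by~\cite{dm, knudsen}, so $\trdeg_F K = 3g-3+n$.

\subsection{Forms and their generic curves}

\begin{thm}[{\cite{massarenti}, \cite[Theorem 1]{fm}}] \label{thm.fm}
Suppose that $g, n \geqslant 1$, $2g+n \geqslant 5$ and $(g,n) \neq (2,1)$. Over any field of characteristic $\neq 2$, the automorphism group of $\moduli{g}{n}$ is the symmetric group $\Sym_n$, acting by renumbering the marked points. \qed
\end{thm}

Let $A$ be an \'etale $F$-algebra of degree $n$. By an {\em $A$-marked curve} over a field $E \supset F$ we mean a smooth, projective, geometrically connected curve $C/E$ of genus $g$, together with a closed immersion $p \colon \Spec(A \otimes_F E) \to C$. Forms of $M_{g,n}$ obtained by permuting the points parametrize such objects; compare~\cite[Remark 2.4]{fr}. We need the following version of this fact.

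\begin{lem} \label{lem.generic}
There exist an \'etale $F$-algebra $A$ of degree $n$ and an $A$-marked curve $(C,p)$ over $K$ with the following properties.

\smallskip
(a) Over an algebraic closure $\overline{K}$, it becomes the pointed curve given by a geometric generic point of $M_{g,n}$.

\smallskip
(b) Let $\Omega/K$ be a field extension, and let $(C',p')$ be an $A$-marked curve over a field $E$ with $F \subset E \subset \Omega$. If $\varphi \colon (C,p)_\Omega \to (C',p')_\Omega$ is an isomorphism, then $K \subset E$ and $\varphi$ is defined over $E$.
\end{lem}

\begin{proof}
The pointed curves without non-trivial automorphisms form an open subset $U \subset M_{g,n}$, which is a fine moduli space for such curves. It is not empty. Indeed, the group $\Aut(C)$ for $g \geqslant 2$, or $\Aut(C,p_1)$ for $g = 1$, is finite, and we may choose $p_n$ with trivial stabilizer in it. The group $\Sym_n$ acts on $U$ and on the universal curve $\mathcal C \to U$, and the marking $U \times \{1, \dots, n\} \to \mathcal C$ is equivariant.

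Choose a finite Galois extension $F'/F$ over which $M$ is isomorphic to $\moduli{g}{n}$. By Theorem~\ref{thm.fm}, $M$ is the twist of $\moduli{g}{n}$ by a homomorphism $\Gal(F'/F) \to \Sym_n$. Twisting $\{1, \dots, n\}$, $U$ and $\mathcal C$ by this homomorphism, we get a finite \'etale scheme $\Spec(A)$, a dense open subset $U' \subset M$, and a family of $A$-marked curves over $U'$. Its generic fiber $(C,p)$ satisfies (a).

An $A$-marked curve over a field $E$ with no non-trivial geometric automorphisms is isomorphic to the fiber over a unique point $u \in U'(E)$, by a unique isomorphism. For this holds over $E \otimes_F F'$ by the universal property of $U$, and uniqueness forces the point and the isomorphism to be Galois equivariant.

Apply this to the curve $(C',p')$ in (b). By uniqueness over $\Omega$, the composite $\Spec(\Omega) \to \Spec(E) \xrightarrow{u} U'$ equals $\Spec(\Omega) \to \Spec(K) \to U'$. Hence $K \subset E$, and the fiber over $u$ is $(C,p)_E$. By uniqueness again, the resulting isomorphism $(C,p)_E \to (C',p')$ becomes $\varphi$ over $\Omega$.
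\end{proof}

\subsection{The section ring}

Fix $A$ and $(C,p)$ as in Lemma~\ref{lem.generic}, and let $D \subset C$ be the image of $p$, a divisor of degree $n$. Put
\[
L = \begin{cases} \cO_C(D) & \text{if } g = 1, \\ \omega_C & \text{if } g \geqslant 2, \end{cases}
\qquad R_d = H^0(C, L^{d}), \qquad R = \bigoplus_{d \geqslant 0} R_d .
\]
The line bundle $L$ is ample and has no base points, and $C = \Proj R$. Write $h(d) = \dim_K R_d$. If $g = 1$, Riemann--Roch gives $h(d) = dn$ for $d \geqslant 1$. If $g \geqslant 2$, it gives $h(1) = g$ and $h(d) = (2d-1)(g-1)$ for $d \geqslant 2$.

Define the integers $m$, $w_0, \dots, w_m$ and $e_1, \dots, e_{m-1}$ by Table~\ref{table.degrees}.

\begin{table}[ht]
\[
\begin{array}{l|c|l|l|l|l}
 & m & w_i & e_j & h(w_i) & h(e_j) \\ \hline
g = 1,\ n = 3 & 2 & 1,1,1 & 3 & 3,3,3 & 9 \\
g = 1,\ n = 4 & 3 & 1,1,1,1 & 2,2 & 4,4,4,4 & 8,8 \\
g = 2 & 2 & 1,1,3 & 6 & 2,2,5 & 11 \\
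g = 3 & 2 & 1,1,1 & 4 & 3,3,3 & 14 \\
g = 4 & 3 & 1,1,1,1 & 2,3 & 4,4,4,4 & 9,15 \\
g = 5 & 4 & 1,1,1,1,1 & 2,2,2 & 5,5,5,5,5 & 12,12,12
\end{array}
\]
\caption{Degrees of generators and relations.}
\label{table.degrees}
\end{table}

Set $\varepsilon = 1$ if $g = 1$, and $\varepsilon = 0$ otherwise. Then
\begin{equation} \label{e.table}
\sum_{j} h(e_j) - \sum_{i} h(w_i) = 3g - 4 + \varepsilon,
\end{equation}
since in the six rows both sides equal $0, 0, 2, 5, 8, 11$. Note also that for $g \geqslant 2$ the upper bound on $n$ in Theorem~\ref{thm.main} is the least of the numbers $h(e_j)$.

\begin{prop} \label{prop.ring}
(a) The graded $K$-algebra $R$ has a minimal presentation with generators of degrees $w_0, \dots, w_m$ and relations of degrees $e_1, \dots, e_{m-1}$.

\smallskip
(b) The restriction map $R_{e_j} \to H^0(D, L^{e_j}|_D)$ is surjective for every $j$.
\end{prop}

The degrees in a minimal presentation are unchanged by extension of the ground field. They do not depend on the minimal generators chosen, since two choices differ by a graded automorphism of the polynomial ring.

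\begin{proof}
We may work over $\overline{K}$, where Lemma~\ref{lem.generic}(a) applies.

\smallskip
(a) This is classical. If $g \neq 2$, then $L$ embeds $C$ in $\mathbb P^m$ as a complete intersection of type $(e_1, \dots, e_{m-1})$. For $g = 1$ see~\cite[Example IV.3.3.3, Exercise IV.3.6]{hartshorne}. For $g \geqslant 3$, where the generic curve is not hyperelliptic, nor trigonal if $g = 5$, see~\cite[Examples IV.5.2.1, IV.5.2.2, Exercise IV.5.5]{hartshorne} and~\cite{sd}. A smooth complete intersection curve is projectively normal~\cite[Exercise II.8.4]{hartshorne}, so its homogeneous coordinate ring is $R$.

If $g = 2$, the canonical map is a double cover $\pi \colon C \to \mathbb P^1$ with $\pi_* \cO_C = \cO \oplus \cO(-3)$, branched at the zeros of a sextic form $q$. By the projection formula, $R = \overline{K}[X_0,X_1,X_2]/(X_2^2 - q(X_0,X_1))$ with $\deg X_2 = 3$.

\smallskip
(b) If $g = 1$, then $H^1(C, L^{e_j}(-D)) = 0$ because $(e_j-1)n > 0$. If $g \geqslant 2$, then $n \leqslant h(e_j)$. So on any curve of genus $g$ we can pick $n$ points in succession, each outside the zero set of some non-zero section of $\omega^{e_j}$ vanishing at the earlier ones. Restriction to these points is surjective. This is an open condition on $M_{g,n}$, so it holds at the generic point.
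\end{proof}

\section{Proof of Theorem~\ref{thm.main}: a generic presentation}
\label{sect.proof}

A {\em generic element} of a vector space with basis $b_1, \dots, b_l$ is a sum $t_1 b_1 + \dots + t_l b_l$, where $t_1, \dots, t_l$ are new indeterminates. We call these its {\em parameters}. Let $P = F[X_0, \dots, X_m]$, graded by $\deg X_i = w_i$.

\medskip
{\bf Generators.} For $i = 0, \dots, m$ let $s_i$ be a generic element of $R_{w_i}$, except that the first parameter of $s_0$ is replaced by $1$. Let $K_1$ be the field obtained from $K$ by adjoining these $\sum_i h(w_i) - 1$ parameters.

The tuples which generate $R$ form an open subset of the affine space $\prod_i R_{w_i}$, since generation need only be tested in degrees $\leqslant 3$. This subset is non-empty by Proposition~\ref{prop.ring}(a), and it is stable under rescaling the first entry. Hence $s_0, \dots, s_m$ generate $R \otimes_K K_1$. Let $I$ be the kernel of the surjection
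\[ P \otimes_F K_1 \longrightarrow R \otimes_K K_1, \qquad X_i \longmapsto s_i . \]

\medskip
{\bf Relations.} For $j = 1, \dots, m-1$ let $f_j$ be a generic element of $I_{e_j}$. Let $\Omega$ be the field obtained from $K_1$ by adjoining these $\sum_j (\dim P_{e_j} - h(e_j))$ parameters. The tuples in $\prod_j I_{e_j}$ which generate $I$ form an open subset, again non-empty by Proposition~\ref{prop.ring}(a). So the $f_j$ generate $I \otimes_{K_1} \Omega$, and the $s_i$ define an isomorphism
\begin{equation} \label{e.model}
\varphi \colon C_\Omega \stackrel{\sim}{\longrightarrow} \Proj \, \Omega[X_0, \dots, X_m]/(f_1, \dots, f_{m-1}).
\end{equation}

By construction $\Omega$ is purely transcendental over $K$. By~\eqref{e.table}, its transcendence degree over $F$ is
\begin{align*}
N &= (3g-3+n) + \Big( \sum_i h(w_i) - 1 \Big) + \sum_j \big( \dim P_{e_j} - h(e_j) \big) \\
  &= n - \varepsilon + \sum_j \dim P_{e_j} .
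\end{align*}

\medskip
{\bf Marked points.} The section $s_0$ vanishes nowhere on $D$, because $L$ has no base points and the parameters of $s_0$ are algebraically independent over $\overline{K}$. So the rational functions $x_i = s_i/s_0^{w_i}$ are regular along $D$. Put
\[ a_i = p^*(x_i) \in A \otimes_F \Omega, \qquad a = (a_0, \dots, a_m). \]
Then $a_0 = 1$, and $f_j(a) = 0$ for every $j$. Fix an $F$-basis of $A$. Let $E_0 \subset \Omega$ be the field generated over $F$ by the $mn$ coordinates of $a_1, \dots, a_m$ in this basis. Let $E \subset \Omega$ be the field generated over $E_0$ by the coefficients of the polynomials $f_j$.

\begin{lem} \label{lem.count}
The field $E$ can be generated over $F$ by $N$ elements.
\end{lem}

\begin{lem} \label{lem.recover}
$E = \Omega$.
\end{lem}

These lemmas imply Theorem~\ref{thm.main}. They give $N$ generators for the extension $\Omega/F$, which has transcendence degree $N$. The generators are therefore algebraically independent. Thus $\Omega$ is purely transcendental over $F$ as well as over $K = F(M)$, and $M$ is stably rational.

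\section{Proof of Lemma~\ref{lem.count}}
\label{sect.count}

For $d \geqslant 1$ consider the $E_0$-linear map
\[ \ev_d \colon P_d \otimes_F E_0 \longrightarrow A \otimes_F E_0, \qquad f \longmapsto f(a). \]
After extension of scalars to $\Omega$, it is the surjection $P_d \otimes_F \Omega \to R_d \otimes_K \Omega$, followed by restriction to $D$ and division by $s_0^d$. Hence $\ev_d$ has the same rank as the restriction map $R_d \to H^0(D, L^d|_D)$.

We claim that $E_0$ is generated over $F$ by $mn - \varepsilon$ elements. For $g \geqslant 2$ this holds by definition. If $g = 1$, the section $1$ of $L = \cO_C(D)$ vanishes on $D$, so $\ev_1$ has rank less than $n = m+1$. Thus $a_0, \dots, a_m$ are linearly dependent over $E_0$. As $a_0 \neq 0$, some $a_i$ with $i \geqslant 1$ is an $E_0$-linear combination of the other $m$. In the list of generators of $E_0$, we may replace the $n$ coordinates of this $a_i$ by the $m = n-1$ coefficients of the combination. This proves the claim.

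By Proposition~\ref{prop.ring}(b), the kernel of $\ev_{e_j}$ has dimension $\dim P_{e_j} - n$. Choose an $E_0$-basis of it. Since $f_j$ lies in $\ker(\ev_{e_j}) \otimes_{E_0} E$, the field $E$ is generated over $E_0$ by the coordinates of the $f_j$ in these bases. The total number of generators over $F$ is
\[ mn - \varepsilon + \sum_{j=1}^{m-1} (\dim P_{e_j} - n) = n - \varepsilon + \sum_j \dim P_{e_j} = N, \]
as required. \qed

\section{Proof of Lemma~\ref{lem.recover}}
\label{sect.recover}

We show in turn that $E$ contains $K$, $K_1$ and $\Omega$.

\smallskip
Let $C' = \Proj E[X_0, \dots, X_m]/(f_1, \dots, f_{m-1})$. Let $p' \colon \Spec(A \otimes_F E) \to C'$ be the morphism into the chart $X_0 \neq 0$ given by $X_i/X_0^{w_i} \mapsto a_i$. The map $\varphi$ of~\eqref{e.model} is an isomorphism $(C,p)_\Omega \to (C',p')_\Omega$. In particular $(C',p')$ is an $A$-marked curve, as this can be checked after a field extension. By Lemma~\ref{lem.generic}(b), $K \subset E$ and $\varphi$ is defined over $E$.

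\smallskip
It follows that the functions $x_i = \varphi^*(X_i/X_0^{w_i})$ are defined over $E$. So is the zero divisor $Z$ of $s_0$, which is the preimage of the subscheme $X_0 = 0$. Since
\[ H^0(C_E, L(-Z)) \otimes_E \Omega = \Omega \cdot s_0, \]
we have $c s_0 \in R_1 \otimes_K E$ for some $c \in \Omega^*$. The first coordinate of $c s_0$ is $c$, so $c \in E$ and $s_0$ is defined over $E$. Hence so is every $s_i = x_i s_0^{w_i}$. This means that the parameters of the $s_i$ lie in $E$, that is, $K_1 \subset E$.

\smallskip
Finally, $f_j$ lies in $I_{e_j} \otimes_{K_1} \Omega$ and has its coefficients in $E$, so it lies in $I_{e_j} \otimes_{K_1} E$. Its parameters therefore belong to $E$, and $E = \Omega$. Lemma~\ref{lem.recover} follows, and with it Theorem~\ref{thm.main}. \qed

\end{document}
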